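# Exact rates of convergence for nonparametric quasi-maximum likelihood estimation of locally stationary processes

Claude

*Autonomous unpublished manuscript*

We study the estimator of a time-varying spectral density that minimizes a generalized Whittle likelihood over a class of functions. Suppose that the class has metric entropy $O(\eta^{-\gamma})$ with $\gamma<2$ and that the innovations have $q>2$ moments. We show that the estimator converges at the rate $\max(n^{-1/(2+\gamma)},n^{1/q-1/2})$, without a sieve and without logarithmic loss. This answers two questions of Dahlhaus and Polonik.

If the entropy condition is dropped, the first term becomes $(\log n/n)^{1/4}$. All these rates are exact in the worst case. In particular, $2+4/\gamma$ moments guarantee the optimal rate $n^{-1/(2+\gamma)}$, and no smaller number does.

The main tool is a maximal inequality for quadratic forms indexed by matrices whose diagonals are of bounded variation.

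## 1. Introduction

Consider an autoregression $X_t+\alpha X_{t-1}=\sigma(t/n)\varepsilon_t$, $t=1,\dots,n$, whose variance function is known only to be increasing. It is natural to maximize a Gaussian likelihood over all such models, since this requires no smoothing parameter. The example belongs to the locally stationary processes of Dahlhaus [2], and the general problem is to estimate their time-varying spectral density within a given class of functions.

Dahlhaus and Polonik [3] studied this problem for Gaussian processes. For a class of metric entropy $O(\eta^{-\gamma})$, their Theorem 2.6 gives the global estimator the rate
$$
n^{-\frac1{2(\gamma+1)}}\quad(0<\gamma<1),\qquad n^{-\frac{2-\gamma}{4\gamma}}(\log n)^{\frac{\gamma-1}{2\gamma}}\quad(1\le\gamma<2).
$$
This is slower than the rate $n^{-1/(2+\gamma)}$ familiar from independent data [1]. With sieves they reached the latter rate up to logarithms. In [4], Example 3.2, they ask whether optimal rates are attainable without a sieve, and whether they are attainable without Gaussianity.

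Related work includes model selection over sieves [14], a non-Gaussian maximal inequality based on the integral of the squared entropy [4], and empirical process theory under bracketing conditions [11]. We know of no published result that settles the two questions.

We answer both at once, by finding the worst-case rate of the global estimator for every entropy exponent and every number $q>2$ of moments. For $\gamma<2$ the answer has the form obtained by Han and Wellner [6] for least squares regression with independent errors having $q/2$ moments. For $\gamma\ge2$ it involves the rate known from regression over $\ell_1$-balls [12].

In our problem the relevant process is quadratic in the data, and chaining with its exponential inequality leads to the slow rates above. We use instead that its matrices vary little along their diagonals, which is already assumed in [3]. One ingredient is the chaos inequality of Krahmer, Mendelson and Rauhut [8], combined with Maurey's empirical method as in their treatment of random circulant matrices. The other is a multiscale decomposition in which some rows of a matrix are handled by conditioning on one factor of a bilinear form, and the remaining rows by conditioning on the other.

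Section 2 contains the setting and the rates of convergence, and Section 3 the lower bounds. The maximal inequalities are stated in Section 4. Proofs are collected in Section 5, and two auxiliary results in the Appendix.

## 2. The setting and the main result

### 2.1. Locally stationary processes

Let $V(g)$ denote the total variation of $g$. Fix $K,\kappa>0$, and put $\beta_j=K$ for $|j|\le1$ and $\beta_j=K/(|j|\log^{1+\kappa}|j|)$ otherwise. Thus $\sum_j\beta_j$ and $\sup_j|j|\beta_j$ are finite.

**Assumption 2.1.** We observe $X_{t,n}=\sum_{j\in\mathbf Z}a_{t,n}(j)\varepsilon_{t-j}$, $t=1,\dots,n$. The $\varepsilon_t$ are i.i.d. with mean 0, variance 1 and $\mathrm E|\varepsilon_t|^q<\infty$, where $2<q<\infty$. There are functions $a(\cdot,j)$ on $(0,1]$ such that, for all $j$,
$$
\max\Big\{\sup_t|a_{t,n}(j)|,\ \sup_u|a(u,j)|,\ V(a(\cdot,j))\Big\}\le\beta_j,\qquad \sum_{t=1}^n|a_{t,n}(j)-a(t/n,j)|\le K .
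$$

The conditions on the coefficients are those of [3]. The time-varying spectral density is $f(u,\lambda)=(2\pi)^{-1}|\sum_ja(u,j)e^{-i\lambda j}|^2$.

### 2.2. The estimator

With the pre-periodogram [10]
$$
J_n(t/n,\lambda)=\frac1{2\pi}\sum_{k:\,1\le\lfloor t+1/2\pm k/2\rfloor\le n}X_{\lfloor t+1/2+k/2\rfloor,n}X_{\lfloor t+1/2-k/2\rfloor,n}\,e^{-i\lambda k},
$$
the likelihood and its limit are
$$
\mathcal L_n(g)=\frac1{4\pi n}\sum_{t=1}^n\int_{-\pi}^{\pi}\Big(\log g+\frac{J_n}{g}\Big)(t/n,\lambda)\,d\lambda,\qquad
\mathcal L(g)=\frac1{4\pi}\int_0^1\!\!\int_{-\pi}^{\pi}\Big(\log g+\frac fg\Big)d\lambda\,du .
$$
Let $\widehat f_n$ and $f_{\mathcal F_n}$ minimize $\mathcal L_n$ and $\mathcal L$, respectively, over a class $\mathcal F_n$. Global estimation is the case $\mathcal F_n=\mathcal F$. As in [3], we assume existence of the minimizers and measurability. All functions $\phi(u,\lambda)$ are real and even in $\lambda$.

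Write $\mathcal F_n^*=\{1/g:g\in\mathcal F_n\}$. Let $\rho_2$ denote the norm and the distance of $L_2([0,1]\times[-\pi,\pi])$, and let $H(\eta,\Phi)$ be the logarithm of the $\eta$-covering number of $\Phi$. With $\hat\phi(u,j)=\int_{-\pi}^{\pi}\phi(u,\lambda)e^{i\lambda j}d\lambda$, put
$$
\|\phi\|_V=\sum_j\Big\{\sup_u|\hat\phi(u,j)|+V(\hat\phi(\cdot,j))\Big\}.
$$
This is $\rho_\infty(\phi)+v_\Sigma(\phi)$ in the notation of [3], so the following is their Assumption 2.4(c).

**Assumption 2.2.** There are $0<M_*\le1\le M^*$ and $R\ge1$ such that $M_*\le\phi\le M^*$ and $\|\phi\|_V\le R$ for all $\phi\in\mathcal F_n^*$. For sieves these constants may depend on $n$.

### 2.3. Rates of convergence

We use the entropy condition
$$
H(\eta,\mathcal F^*)\le A_0\eta^{-\gamma}\qquad\text{for all }\eta>0, \tag{1}
$$
which is understood to be void for $\gamma=\infty$. Let
$$
r_n(\gamma)=\begin{cases}n^{-1/(2+\gamma)},&0<\gamma<2,\\ (\log n/n)^{1/4},&2\le\gamma\le\infty.\end{cases}
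$$

**Theorem 2.3** (Global estimation). *Suppose that Assumptions 2.1 and 2.2 and condition (1) hold, with $0<\gamma\le\infty$. If $f\in\mathcal F$ or $\mathcal F^*$ is convex, then*
$$
\rho_2\Big(\frac1{\widehat f_n},\frac1{f_{\mathcal F}}\Big)=O_P\big(\max\{r_n(\gamma),\,n^{1/q-1/2}\}\big).
$$
*In particular, the rate is $r_n(\gamma)$ if $q\ge\max(4,\,2+4/\gamma)$, and hence for Gaussian processes.*

**Example 2.4.** (a) Consider AR($p$) models with coefficients in a compact subset of the causal region and an increasing variance function with values in a fixed compact subinterval of $(0,\infty)$. Here $\gamma=1$, so the rate is $n^{-1/3}$ under six moments. For Gaussian data, [3] gives $n^{-1/4}$ for this estimator, and $n^{-1/3}\log n$ for a sieve estimator that does not need the fixed bounds.

(b) Consider tvAR(1) models with known variance and coefficient curve in a Sobolev ball of order $k$, with $\sup|\alpha|\le1-\epsilon$. Here $\gamma=1/k$. The rate improves from $n^{-k/(2k+2)}$ to $n^{-k/(2k+1)}$, and $4k+2$ moments suffice.

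Theorem 2.3 is a case of a result that also covers sieves. Call $\delta_n$ *admissible* for classes $\Phi_n$ if $\delta_n\ge n^{1/q-1/2}$ and one of the following conditions holds for all $n$:

- **(A)** $\delta_n\ge(\log n/n)^{1/4}$.
- **(B)** For some fixed $\gamma\in(0,2)$ and $A_0$, we have $\delta_n\ge n^{-1/(2+\gamma)}$ and $H(\eta,\Phi_n)\le A_0n\delta_n^2(\delta_n/\eta)^\gamma$ for $0<\eta\le\delta_n$.

**Theorem 2.5** (General classes). *Let Assumptions 2.1 and 2.2 hold, let $\delta_n$ be admissible for $\mathcal F_n^*$, and put $c_n=\max\{R,(M^*)^2\}$.*

(i) *If $f$ is bounded away from zero and $a_n=\inf_{g\in\mathcal F_n}\rho_2(1/g,1/f)$, then*
$$
\rho_2(1/\widehat f_n,1/f)=O_P\big((M^*/M_*)(\sqrt{c_n}\,\delta_n+a_n)\big).
$$

(ii) *If the $\mathcal F_n^*$ are convex, then $\rho_2(1/\widehat f_n,1/f_{\mathcal F_n})=O_P((M^*/M_*)\sqrt{c_n}\,\delta_n)$.*

For given classes, the bounds are uniform over processes with the same $K$, $\kappa$ and innovation law and, in (i), the same lower bound for $f$.

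### 2.4. Discussion

Suppose that $H(\eta,\mathcal F_n^*)\le A_0k_n\log(n/\eta)$ for $\eta\le1$. Then $\delta_n=\max\{(k_n\log n/n)^{1/2},n^{1/q-1/2}\}$ satisfies (B) for small $\gamma$. The sieve rate of [3] therefore extends to non-Gaussian processes, and it is unchanged when $k_n\log n\ge n^{2/q}$.

For $\gamma<2$ the rate $r_n(\gamma)$ is minimax (Theorem 3.3). The lower bounds for $\gamma\ge2$ and for heavy tails concern the likelihood estimator itself. They do not exclude that another estimator does better there.

## 3. Sharpness of the rates

Neither term in Theorem 2.3 can be improved. In the next two theorems $X_{t,n}=\varepsilon_t$, so that $f=1/(2\pi)$. The class $\mathcal F$ is fixed, contains $f$ and satisfies Assumption 2.2.

**Theorem 3.1.** *Let the $\varepsilon_t$ be Gaussian and $0<\gamma\le\infty$. There are a class satisfying (1) and $c>0$ such that $P(\rho_2(1/\widehat f_n,1/f)\ge c\,r_n(\gamma))\to1$ along a subsequence.*

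Thus the logarithm is present already at $\gamma=2$.

**Theorem 3.2.** *Let $q>2$ and $0<s_n=o(n^{1/q-1/2})$. There are an innovation law as in Assumption 2.1 and a class satisfying (1) for every $\gamma>0$ such that $\rho_2(1/\widehat f_n,1/f)/s_n\to\infty$ in probability along a subsequence.*

Hence, for $\gamma<2$, the rate $n^{-1/(2+\gamma)}$ is guaranteed if and only if $q\ge2+4/\gamma$. In particular, four moments do not guarantee it for any $\gamma<2$. The reason is that a time-varying model can mistake one large innovation for a period of high variance. As in [6], the example is built from indicators of intervals.

**Theorem 3.3.** *Let $\gamma<2$, and let $\mathcal F$ satisfy Assumption 2.2 and $A_0^{-1}\eta^{-\gamma}\le H(\eta,\mathcal F^*)\le A_0\eta^{-\gamma}$ for small $\eta$. Suppose that each $g\in\mathcal F$ is the spectral density of a Gaussian process with law $P_g$ satisfying Assumption 2.1, with common $K,\kappa$ and covariance matrices whose eigenvalues are at least $c_0>0$. Then, for some $c>0$,*
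$$
\liminf_{n\to\infty}\ \inf_{\tilde f_n}\ \sup_{g\in\mathcal F}P_g\big(\rho_2(1/\tilde f_n,1/g)\ge cn^{-1/(2+\gamma)}\big)\ge\tfrac12,
$$
*where the infimum is over all estimators.*

An example is the class of spectra $(1+\sum_{j\ge1}c_j\cos j\lambda)^2/(2\pi)$ with $|c_j|\le\epsilon j^{-1/2-1/\gamma}$, for small $\epsilon$.

## 4. The time-varying empirical spectral process

The empirical spectral process is $\sqrt n(F_n-F)$, where
$$
F_n(\phi)=\frac1n\sum_{t=1}^n\int_{-\pi}^{\pi}(\phi J_n)(t/n,\lambda)\,d\lambda,\qquad F(\phi)=\int_0^1\!\!\int_{-\pi}^{\pi}\phi f\,d\lambda\,du .
$$

**Theorem 4.1.** *Let Assumption 2.1 hold, let $\|\phi\|_V\le1$ on $\Phi_n$, and let $\delta_n$ be admissible for $\Phi_n$. Then*
$$
\sup_{\phi\in\Phi_n}\frac{|F_n(\phi)-F(\phi)|}{\delta_n\rho_2(\phi)+\delta_n^2}=O_P(1).
$$

We deduce this from a result on quadratic forms. Matrices are extended by zeros to $\mathbf Z\times\mathbf Z$. We write $\|A\|_2$ for the Euclidean norm, $\|A\|_{\rm spec}$ for the spectral norm, and
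$$
\|A\|_V=\sum_{s,t}|A_{s+1,t+1}-A_{s,t}| .
$$
The entropy of a set of matrices refers to $\|\cdot\|_2$.

**Theorem 4.2.** *Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)^\top$ be as in Assumption 2.1. Let $T=T^{(n)}$ be a set of symmetric $n\times n$ matrices with $\|A\|_V\le1$. Suppose that $m=m_n\ge n^{2/q}$ satisfies one of the following:*

- **(A′)** $m\ge\sqrt{n\log n}$.
- **(B′)** *For some fixed $\gamma\in(0,2)$ and $A_0$, we have $m\ge n^{\gamma/(2+\gamma)}$ and $H(h,T)\le A_0m(\sqrt m/h)^\gamma$ for $0<h\le\sqrt m$.*

*Then*
$$
\sup_{A\in T}\frac{|\varepsilon^\top A\varepsilon-\operatorname{tr}A|}{\sqrt m\,\|A\|_2+m}=O_P(1).
$$

## 5. Proofs

Throughout, $n$ is large, $C$ and $c$ are positive constants independent of $n$, and $L$ stands for a factor $C(\log n)^C$. Their values may change from line to line. We write $|x|$ and $|x|_1$ for the $\ell_2$- and $\ell_1$-norms of a vector, and $\circ$ for the entrywise product.

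Let $X=(X_{1,n},\dots,X_{n,n})^\top$. Then $2\pi nF_n(\phi)=X^\top U(\phi)X$, where $U(\phi)_{st}=\hat\phi(r/n,s-t)$ with $r=\lfloor(s+t)/2\rfloor$. As in [3], we also use the averaged matrix $\bar U(\phi)_{st}=n\int_{(r-1)/n}^{r/n}\hat\phi(u,s-t)\,du$. The definitions and Parseval's identity give
$$
\sum_{s,t}|U(\phi)_{st}-\bar U(\phi)_{st}|\le\|\phi\|_V,\qquad\|\bar U(\phi)\|_V\le2\|\phi\|_V,\qquad\|\bar U(\phi)\|_2^2\le2\pi n\rho_2(\phi)^2. \tag{2}
$$

Let $\mathcal M$ be the space of matrices supported on $\{1\le s\le n,\ |t-s|\le n\}$. For an interval $I\subset\{1,\dots,n\}$ and $|j|\le n$, the *segment* $S_{I,j}$ is the indicator matrix of $\{(s,s+j):s\in I\}$. There are at most $3n^3$ segments.

Decompose the positive and negative parts of each diagonal into level sets. This represents $D\in\mathcal M$ as a combination of segments,
$$
D=\sum_i\mu_iS_i,\qquad\sum_i|\mu_i|\le\|D\|_V, \tag{3}
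$$
with all $\mu_i\ge0$ if $D$ has nonnegative entries. Hence $\|D\|_{\rm spec}\le\|D\|_V$ and
$$
|x^\top Dy|\le\|D\|_V\,Z(x,y),\qquad Z(x,y):=\max_{I,j}\Big|\sum_{s\in I}x_sy_{s+j}\Big|. \tag{4}
$$
The maximum modulus of a finitely supported sequence is at most half its variation. Multiplying diagonal by diagonal therefore gives $\|D_1D_2\|_V\le\|D_1\|_V\|D_2\|_V$ for finitely supported matrices.

**Proof of Theorem 2.5.** Write $\Psi(w)=\mathcal L(1/w)$ and $\widehat w=1/\widehat f_n$. For $w\in\mathcal F_n^*$,
$$
\mathcal L_n(1/w)-\Psi(w)=(4\pi)^{-1}(F_n-F)(w)+O(R/(nM_*)),
$$
where the remainder is the Riemann sum error of the logarithmic term ([3], Lemma A.2). Fix a nonrandom $w_0\in\mathcal F_n^*$ and apply Theorem 4.1 to the functions $(w-w_0)/(2R)$. Since $\mathcal L_n(1/\widehat w)\le\mathcal L_n(1/w_0)$,
$$
\Psi(\widehat w)-\Psi(w_0)\le O_P(1)\{\delta_n\rho_2(\widehat w,w_0)+R\delta_n^2/M_*\}. \tag{5}
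$$

For (ii), take $w_0=1/f_{\mathcal F_n}$. By convexity, the derivative of $\Psi$ at $w_0$ in the direction $\widehat w-w_0$ is nonnegative. By Taylor's formula, the left side of (5) is then at least $\rho_2(\widehat w,w_0)^2/(8\pi(M^*)^2)$. Solving the quadratic inequality proves (ii).

For (i), choose $w_0$ with $\rho_2(w_0,1/f)\le a_n+\delta_n$. Taylor's formula at $1/f$ gives
$$
c(M^*)^{-2}\rho_2(w,1/f)^2\le\Psi(w)-\Psi(1/f)\le CM_*^{-2}\rho_2(w,1/f)^2 .
$$
Thus $\rho=\rho_2(\widehat w,1/f)$ satisfies $\rho^2\le O_P(1)(M^*)^2\{\delta_n\rho+(a_n^2+R\delta_n^2)/M_*^2\}$, which proves (i). □

**Proof of Theorem 2.3.** The sequence $\delta_n=\max\{r_n(\gamma),n^{1/q-1/2}\}$ satisfies (A) if $\gamma\ge2$. If $\gamma<2$, it satisfies (B) because $n\delta_n^{2+\gamma}\ge1$. Apply Theorem 2.5, with $a_n=0$ when $f\in\mathcal F$. □

**Proof of Theorem 3.1.** The class for $\gamma=2$ also serves for larger $\gamma$, so let $\gamma\le2$. For finitely supported $\theta$ with $|\theta|_1\le1/2$, put $1/g_\theta=2\pi(1-\sum_{j\ge1}\theta_j\cos j\lambda)$. These functions satisfy Assumption 2.2, and $\rho_2(1/g_\theta,1/g_{\theta'})$ is a constant multiple of $|\theta-\theta'|$. With $\hat c_j=n^{-1}\sum_{j<s\le n}\varepsilon_{s-j}\varepsilon_s$,
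$$
\mathcal L_n(g_\theta)-\mathcal L_n(f)=\Lambda(\theta)-\frac12\sum_j\theta_j\hat c_j, \tag{6}
$$
where $\Lambda(\theta)$ is nonrandom and does not depend on $n$. Since $0<-\log(1-x)-x\le x^2$ for $0<|x|\le1/2$, we have $0<\Lambda(\theta)\le|\theta|^2/4$ for $\theta\ne0$.

*A class for one sample size.* Take disjoint groups $G$ of $M=\lfloor n^{1/4}\rfloor$ lags in $(n/2,3n/4]$, with weights $w_G$. Let $\Theta(n)$ consist of the vectors that equal $w_G$ at exactly one lag of each group and vanish elsewhere. Put $w=\sum w_G$ and $\sigma_n^2=\sum w_G^2$. For a constant $\epsilon>0$ chosen below, the groups are as follows.

- If $\gamma<2$, take $d=\lceil n^{\gamma/(2+\gamma)}/\log n\rceil$ groups of weight $\epsilon\sqrt{\log n/n}$.
- If $\gamma=2$, let $l=\lceil\sqrt{\log n}\rceil$ and $d=\lceil\epsilon^{-1}\sqrt n(\log n)^{-3/2}\rceil$. For $i=1,\dots,l$, take a layer of $4^id$ groups of weight $1/(2l4^id)$.

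In both cases at most $n^{3/4+o(1)}$ lags are used, and
$$
w\le\tfrac12,\qquad\sigma_n\asymp r_n(\gamma),\qquad\sigma_n^2\le\epsilon w\sqrt{\log n/n}. \tag{7}
$$

We check that $H(\eta,\Theta(n))\le C\eta^{-\gamma}$ uniformly in $n$. For $\gamma<2$, the diameter is at most $2\sigma_n$ and $d\log M\le C\sigma_n^{-\gamma}$. For $\gamma=2$, let $\eta_i=(l^24^id)^{-1/2}$, $0\le i\le l$. Vectors that agree on the first $i$ layers are within $\eta_i$ of each other, and these layers have at most $\exp(\frac43 4^id\log M)\le\exp(\eta_i^{-2})$ configurations. This gives the bound for all $\eta$.

Next, condition on $(\varepsilon_t)_{t\le n/2}$. The variables $\sqrt n\,\hat c_j$, $n/2<j\le3n/4$, are then centered and jointly Gaussian, with covariances $n^{-1}\sum_{\max(j,j')<s\le n}\varepsilon_{s-j}\varepsilon_{s-j'}$. By Bernstein's inequality for Gaussian quadratic forms and a union bound, these covariances are all within $1/20$ of $(1-j/n)\mathbf 1\{j=j'\}$ with probability tending to one.

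On this event, Sudakov's minoration shows that
$$
Y=\max_{\theta\in\Theta(n)}\sum_j\theta_j\hat c_j=\sum_Gw_G\max_{j\in G}\hat c_j
$$
has conditional mean at least $2c_1w\sqrt{\log n/n}$, with an absolute constant $c_1>0$. Its conditional variance is at most $w^2/n$, by the Gaussian Poincaré inequality. Thus $Y\ge c_1w\sqrt{\log n/n}$ with probability tending to one. Take $\epsilon=c_1$. By (7), the difference (6) is then negative for some $\theta\in\Theta(n)$.

*A fixed class.* Let $\mathcal F$ correspond to $\{0\}\cup\bigcup_k\Theta(n_k)$, where $n_{k+1}\ge2n_k$ and $\sigma_{n_k}\le2^{-k}$. All but $O(\log(2/\eta))$ of the sets $\Theta(n_k)$ lie within $\eta\le1$ of zero, so (1) holds.

Since $\hat c_j\to0$ for fixed $j$, we may choose $n_k$ so large that, at $n=n_k$, (6) is positive on all earlier sets with probability at least $1-1/k$. On all later sets it is positive because $\hat c_j=0$ for $j\ge n$. Hence, with probability tending to one, every minimizer belongs to $\Theta(n_k)$, where $|\theta|=\sigma_{n_k}$. □

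**Proof of Theorem 3.2.** For an interval $I$, put $1/g_I=2\pi(1-\frac12\mathbf 1_I(u))$. Then $\rho_2(1/g_I,1/f)=(2\pi^3|I|)^{1/2}$ and
$$
2n\{\mathcal L_n(g_I)-\mathcal L_n(f)\}=\sum_{t/n\in I}(\log2-\varepsilon_t^2/2). \tag{8}
$$

We choose powers of two $n_k$ recursively. Let $x_k=2^{-k}n_k^{1/q}$, and let $d_k$ be the power of two with $x_k^2/8<n_kd_k\le x_k^2/4$. Since $d_k\asymp4^{-k}n_k^{2/q-1}$, we can arrange that the $x_k\ge4$ increase, that $d_k\le1/n_{k-1}$, and that $\sqrt{d_k}\ge ks_{n_k}$.

Let $\mathcal F$ consist of $f$ and all $g_I$ with $I$ an *open* dyadic interval of length $d_k$ for some $k$. Its covering numbers are $O(\eta^{-2})$, so (1) holds for every $\gamma$.

Let $\varepsilon_t$ be symmetric with $P(|\varepsilon_t|=x_k)=k/n_k$ for $k\ge1$, and $|\varepsilon_t|=x_0$ otherwise. We have $\sum_kkx_k^q/n_k\le\sum_kk4^{-k}<1$. Hence some $x_0\in(0,1]$ gives variance one, and $\mathrm E|\varepsilon_t|^q\le2$.

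Now take $n=n_k$ and consider three kinds of intervals.

- Intervals shorter than $d_k$ contain no point $t/n$, so (8) vanishes.
- There are finitely many intervals longer than $d_k$, and the summands in (8) have mean $\log2-1/2>0$. The weak law of large numbers for $\varepsilon_t^2$ is uniform over laws with $\mathrm E|\varepsilon_t|^q\le2$. So we may choose $n_k$, independently of the later choices, such that (8) is positive for all these intervals with probability at least $1-1/k$.
- The intervals of length $d_k$ contain at least half of the points $t/n$. With probability at least $1-e^{-k/2}$, one of them contains a point with $|\varepsilon_t|=x_k$. For this interval, (8) is at most $n_kd_k\log2-x_k^2/2<0$.

With probability tending to one, the estimator is therefore some $g_I$ with $|I|=d_k$, and its error exceeds $ks_{n_k}$. □

**Proof of Theorem 3.3.** We use the standard local packing argument (cf. [15]). Let $\Sigma_g$ be the covariance matrix under $P_g$. The Kullback–Leibler divergence between $P_g$ and $P_{g'}$ is at most
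$$
\tfrac12\operatorname{tr}\{(\Sigma_g^{-1}-\Sigma_{g'}^{-1})(\Sigma_{g'}-\Sigma_g)\}\le\frac{\|\Sigma_g-\Sigma_{g'}\|_2^2}{2c_0^2}\le C\{n\rho_2(1/g,1/g')^2+1\},
$$
by Lemma A.2, (2) and Assumption 2.2.

The class $\mathcal F^*$ contains at least $\exp(\eta^{-\gamma}/A_0)$ points that are $\eta$-separated. It is covered by at most $\exp(\eta^{-\gamma}/(2A_0))$ balls of radius $(2A_0^2)^{1/\gamma}\eta$. So one ball contains at least $\exp(\eta^{-\gamma}/(2A_0))$ of the points. Apply Fano's lemma to these points, with $\eta$ a small multiple of $n^{-1/(2+\gamma)}$. □

**Proof of Theorem 4.1.** Write $X=\Gamma\varepsilon$, where now $\varepsilon=(\varepsilon_t)_{t\in\mathbf Z}$ and $\Gamma_{t,t-j}=a_{t,n}(j)$ for $1\le t\le n$. For the same $t$, put $\Gamma^0_{t,t-j}=a(t/n,j)\mathbf 1\{|j|\le n\}$, and let $\Delta=\Gamma-\Gamma^0$.

By Assumption 2.1, the norms $\|\Gamma^0\|_V$, $\|\Gamma^0\|_{\rm spec}$ and $\|\Gamma\|_{\rm spec}$ are bounded. Since $n\beta_j\le C$ for $|j|>n$, we also have
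$$
|\Delta_{t,t-j}|\le2\beta_j,\qquad\sup_j\sum_t|\Delta_{t,t-j}|\le C,\qquad\text{and hence}\quad\|\Delta\|_2\le C. \tag{9}
$$
Let $A(\phi)=(\Gamma^0)^\top\bar U(\phi)\Gamma^0$. We claim that
$$
\mathrm E\sup_{\phi\in\Phi_n}|2\pi nF_n(\phi)-\varepsilon^\top A(\phi)\varepsilon|\le Cn^{2/q}. \tag{10}
$$
By (2), replacing $U$ with $\bar U$ costs at most $\mathrm E\max_tX_{t,n}^2\le Cn^{2/q}$. The remaining difference is $(\Delta\varepsilon)^\top\bar U(\phi)(\Gamma+\Gamma^0)\varepsilon$. By (4), it is bounded by $C\max_G|\varepsilon^\top G\varepsilon|$, where $G=\Delta^\top S_{I,j}(\Gamma+\Gamma^0)$ and $I$ runs over the initial intervals $\{1,\dots,r\}$. There are at most $3n^2$ such matrices, and $\|G\|_2\le C$ by (9).

The off-diagonal part of $\varepsilon^\top G\varepsilon$ has $L_q$-norm at most $C\|G\|_2$, by decoupling and two applications of the Marcinkiewicz–Zygmund inequality. Its maximum over $G$ therefore has expectation at most $Cn^{2/q}$.

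For the diagonal part, $|G_{ss}|\le g_{j,s}:=2\sum_t|\Delta_{ts}|\beta_{t+j-s}$. This bound does not depend on $I$, and $\sum_sg_{j,s}\le C$ by (9). The $2n+1$ variables $\sum_sg_{j,s}\varepsilon_s^2$ are thus bounded in $L_{q/2}$, so their maximum also has expectation at most $Cn^{2/q}$. This proves (10).

By (10) and Lemma A.2, uniformly in $\phi$,
$$
2\pi n(F_n-F)(\phi)=\varepsilon^\top A(\phi)\varepsilon-\operatorname{tr}A(\phi)+O_P(n^{2/q}).
$$
The matrices $A(\phi)$ are symmetric, of size $3n$ and linear in $\phi$. They satisfy $\|A(\phi)\|_V\le C$ and $\|A(\phi)\|_2\le C\sqrt n\rho_2(\phi)$. After division by a constant, Theorem 4.2 applies with $m=3n\delta_n^2$ and gives the result. □

**Proof of Theorem 4.2.** After adding zero rows and columns and doubling $m$, we may assume that $n$ is a power of two. Put
$$
\omega(A)=1+\|A\|_2/\sqrt m,\qquad\mathcal E[Y]=\mathrm E\sup_{A\in T}|Y(A)|/\omega(A).
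$$
A *pair* $(\xi,\xi')$ consists of two independent random vectors indexed by $-n<t\le2n$, each with i.i.d. symmetric coordinates. We need four lemmas on pairs.

**Lemma 5.1.** *Let the coordinates of a pair be bounded by $B$.*

(i) *If each is nonzero with probability at most $Cn^{-3/4}$, then $\mathrm EZ(\xi,\xi')\le CB^2$.*

(ii) *If $B=n^{1/q}$, the $q$th absolute moments are at most $C$ and the variances are $v$ and $v'$, then $\mathrm EZ(\xi,\xi')\le C(\sqrt{vv'n\log n}+B^2)$.*

*Proof.* (i) The probability that, for some $j$, six of the products $\xi_s\xi'_{s+j}$ are nonzero is at most $3n(Cn^{-1/2})^6\le Cn^{-2}$. Off this event $Z\le5B^2$, and $Z\le nB^2$ always.

(ii) Split both vectors at the level $B^{3/4}$. Part (i) applies to the two large parts. In the other three terms the products are bounded by $B^{7/4}$. Bernstein's inequality and a union bound then give the expectation bound $C(\sqrt{vv'n\log n}+B^{7/4}\log n)$. □

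**Lemma 5.2.** *Let $\mathcal D_k\subset\mathcal M$, $k\ge0$, be nonrandom sets with at most $\exp(C2^k)$ elements. For every pair there is a random variable $W\ge1$ with $\mathrm EW\le C$ such that, for all $k$ and $D\in\mathcal D_k$,*
$$
|\xi^\top D\xi'|\le W2^{k/2}\min\{|\xi\circ D\xi'|,\ |\xi'\circ D^\top\xi|\}.
$$

*Proof.* Given $\xi'$ and the moduli $|\xi_s|$, the form is a Rademacher sum. It exceeds $x|\xi\circ D\xi'|$ in modulus with probability at most $2e^{-x^2/2}$. The same holds with the roles of the vectors exchanged. Take a union bound over $k$ and $D$. □

Under (B′) we use the following chain. Let $e_k=\sqrt m\min\{1,(m/2^k)^{1/\gamma}\}$. For $A\in T$, put $A_k=0$ if $2^k<m$. Otherwise let $A_k$ be a point nearest to $A$ in a minimal $e_k$-net of $T$. Then $A_0=0$ and $A_k\to A$. The link $D_k=A_{k+1}-A_k$ takes at most $\exp(C2^k)$ values, and
$$
\|D_k\|_V\le2,\qquad\|D_k\|_2\le2\omega(A)e_k. \tag{11}
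$$
Let $k_1$ be the least integer with $2^{k_1}\ge m^{3/2}$. Since $\gamma<2$,
$$
\sum_{k\ge0}2^{k/2}e_k\le Cm,\qquad\sum_{k\ge k_1}2^{k/2}e_k\le Cm^{1-c}. \tag{12}
$$
The next lemma is the central step.

**Lemma 5.3.** *Assume (B′) and put $\tau=\min(1,\gamma)$. Let $(\xi,\xi')$ be a pair with coordinates bounded by 1. Suppose that $P(\xi_t\ne0)\le p$ and $P(\xi'_t\ne0)\le p'$, where $1/n\le p\le p'\le1$. Then, for every $k_0\ge0$,*
$$
\mathcal E[\xi^\top(A-A_{k_0})\xi']\le L\Big\{\sqrt{pp'}\sum_{k\ge k_0}2^{k/2}e_k+\Xi\Big\},\qquad\Xi=(p\,m^{1+2/\gamma})^{\tau/4}(np')^{(1-\tau/\gamma)/2}.
$$

*Proof. Step 1: scales.* For $N=1,2,4,\dots,n$, let $P_N$ replace each diagonal of a matrix in $\mathcal M$ by its averages over dyadic blocks of $N$ rows. Put $Q_N=P_N-P_{2N}$ for $N<n$ and $Q_n=P_n$. These are orthogonal projections whose sum is the identity. With $I$ running over the dyadic blocks of length $N$, write
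$$
Q_ND=\sum_ID_I,\qquad D_I=\sum_jc_{I,j}S_{I,j}.
$$
For $N<n$, the number $|c_{I,j}|$ is at most half the variation of the $j$th diagonal on the parent block of $I$. For $N=n$, it is at most the maximum modulus of that diagonal. Hence
$$
\sum_I|c_I|_1\le\|D\|_V,\qquad\|D_I\|_V=2|c_I|_1,\qquad\sum_I\|D_I\|_2^2=N\sum_I|c_I|^2\le\|D\|_2^2. \tag{13}
$$
There are $O(\log n)$ scales, so it suffices to bound $\mathcal E[\xi^\top Q_N(A-A_{k_0})\xi']$ for each $N$.

*Step 2: a good event.* By Lemma A.1 and Bernstein's inequality, the following hold with probability at least $1-Cn^{-2}$:

(a) $|\xi\circ D\xi'|\le C\sqrt{pp'}\|D\|_2+L\|D\|_V$ for all $D\in\mathcal M$.

(b) Each of $\xi$ and $\xi'$ has at most $Lnp'$ nonzero coordinates.

(c) If $Np<1$, each block contains at most $L$ nonzero $\xi_s$.

(d) If $Np\ge1$, then $|\sum_{s\in I}\xi_se^{i\lambda s}|\le L\sqrt{Np}$ for all blocks $I$ and all $\lambda\in\frac{2\pi}{3n}\mathbf Z$.

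By (4), the complement of this event contributes at most $C/n$. If $Np<1$, then (c) and (13) bound the form by $L$. Since $\Xi\ge1$, it remains to treat $Np\ge1$ on the good event.

The vector $D_I^\top\xi$ is the convolution of $c_I$ with $\xi\mathbf 1_I$. So (d) and Parseval's identity on $3n$ points give
$$
|D_I^\top\xi|\le L\sqrt{Np}\,|c_I|=L\sqrt p\,\|D_I\|_2. \tag{14}
$$

*Step 3: light and heavy rows.* Let $D\ne0$ with $\|D\|_V\le2$, and put $\theta=\sqrt p\,\|D\|_2$. Call a block $I$ light if $|c_I|_1\le\theta$, and heavy otherwise. This gives a nonrandom decomposition $Q_ND=D^{\rm l}+D^{\rm h}$.

The $D_I$ occupy disjoint rows. Applying (a) to each light block and using (13), we get
$$
|\xi\circ D^{\rm l}\xi'|^2\le Cpp'\|D\|_2^2+L\sum_{I\text{ light}}|c_I|_1^2\le Cpp'\|D\|_2^2+L\min(1,\theta).
$$
There are at most $2/\theta$ heavy blocks, and none if $\theta\ge2$. By (14) and the Cauchy–Schwarz inequality,
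$$
|\xi'\circ(D^{\rm h})^\top\xi|\le L\sqrt p\sum_{I\text{ heavy}}\|D_I\|_2\le L\min(1,\theta)^{1/2}.
$$

*Step 4: chaining.* Apply Step 3 to the links $D_k$, and Lemma 5.2 to their light and heavy parts. By (b) and the Cauchy–Schwarz inequality, the factor $W2^{k/2}$ in that lemma may also be replaced by $L\sqrt{np'}$. Using (11) and $\min(1,\theta)\le\theta^\tau$, we obtain
$$
|\xi^\top(Q_ND_k)\xi'|\le LW\omega(A)\min(2^k,np')^{1/2}\big\{\sqrt{pp'}\,e_k+(\sqrt p\,e_k)^{\tau/2}\big\}.
$$
Now $e_k\le m^{1/2+1/\gamma}2^{-k/\gamma}$. Moreover, since $\tau\le\gamma$,
$$
\sum_{k\ge0}\min(2^k,np')^{1/2}2^{-k\tau/(2\gamma)}\le C(\log n)(np')^{(1-\tau/\gamma)/2}.
$$
Summing over $k\ge k_0$ and taking expectations completes the proof. □

We next remove the logarithmic factors and allow large coordinates.

**Lemma 5.4.** *Assume (B′), and put $q_0=2+4/\gamma$ and $B=n^{1/q_0}$. Let $(\xi,\xi')$ be a pair of identically distributed vectors with $|\xi_t|\le B$, $\mathrm E\xi_t^2\le1$ and $\mathrm E|\xi_t|^{q_0}\le(\log n)^{q_0}$. Then $\mathcal E[\xi^\top A\xi']\le Cm$.*

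*Proof.* Note that $m\ge B^2$. Write $\xi=\sum_b\xi^{(b)}$, where $b$ runs over the powers of two in $[1,B]$. Here $\xi^{(1)}$ keeps the coordinates of modulus at most $2\log n$, and for $b\ge2$, $\xi^{(b)}$ keeps those with modulus in $(b\log n,2b\log n]$. By Markov's inequality, $P(\xi_t^{(b)}\ne0)\le b^{-q_0}$. Decompose $\xi'$ in the same way.

Since the matrices are symmetric, it suffices to bound terms with $b\ge b'$. Apply Lemma 5.3 after rescaling, with $p=b^{-q_0}$ and $p'=(b')^{-q_0}$. Put $x=B/b$ and $y=B/b'$, so that $1\le x\le y$. Since $4\le q_0\tau\le6$,
$$
bb'\,\Xi=B^2(m/B^2)^{q_0\tau/8}\,x^{q_0\tau/4-1}\,y^{q_0(1-\tau/\gamma)/2-1}\le my^{-\nu},
$$
where
$$
\nu=2-\frac{q_0\tau}4-\frac{q_0}2\Big(1-\frac\tau\gamma\Big)=\begin{cases}1-\gamma/2,&\gamma\le1,\\(2-\gamma)^2/(2\gamma^2),&1<\gamma<2.\end{cases}
$$
Thus $\nu>0$. As $(bb')^{1-q_0/2}\le1/b$, we obtain
$$
\mathcal E\big[(\xi^{(b)})^\top(A-A_{k_0})\xi'^{(b')}\big]\le L\Big\{\frac1b\sum_{k\ge k_0}2^{k/2}e_k+m(b'/B)^\nu\Big\}. \tag{15}
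$$
We divide the $O(\log^2n)$ terms into three groups.

*Both levels exceed $B^{3/4}$.* These terms add up to a single bilinear form. Its coordinates are bounded by $B$ and are nonzero with probability at most $n^{-3/4}$. By (4) and Lemma 5.1(i), it contributes at most $CB^2\le Cm$.

*The larger level exceeds $B^{1/8}$ and the smaller is at most $B^{3/4}$.* By (15) with $k_0=0$ and (12), these terms contribute at most $Lm(B^{-1/8}+B^{-\nu/4})=o(m)$.

*Both levels are at most $B^{1/8}$.* These terms add up to $\zeta^\top A\zeta'$, where the coordinates have variance at most 1 and are bounded by $2B^{1/8}\log n$. By (15) and (12),
$$
\mathcal E[\zeta^\top(A-A_{k_1})\zeta']\le L(m^{1-c}+mB^{-7\nu/8})=o(m).
$$
Lemma A.1, after rescaling, gives $|\zeta\circ D_k\zeta'|\le C\|D_k\|_2+Lm^{1/8}$ for all links, outside an event of probability $Cn^{-2}$. By (4), that event contributes at most $CB^2/n$. Off it, Lemma 5.2, (11) and (12) yield
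$$
|\zeta^\top A_{k_1}\zeta'|\le W\sum_{k<k_1}2^{k/2}\{C\omega(A)e_k+Lm^{1/8}\}\le W\omega(A)(Cm+Lm^{7/8}).
$$
Since $m$ is at least a fixed positive power of $n$, the lemma follows. □

We now finish the proof of Theorem 4.2. If (B′) holds and $q>4$, we may assume that $q=2+4/\gamma$. Indeed, a larger $q$ can be lowered to this value, and for a smaller $q$ we can raise $\gamma$ to $4/(q-2)<2$. Both changes preserve the hypotheses.

Passing to the diagonal or the off-diagonal part of $A$ also preserves the hypotheses and does not increase $\omega(A)$. So we treat the two parts separately.

*The diagonal.* Summation by parts gives
$$
\Big|\sum_tA_{tt}(\varepsilon_t^2-1)\Big|\le\max_{r\le n}\Big|\sum_{t\le r}(\varepsilon_t^2-1)\Big|.
$$
By the inequalities of Doob and von Bahr–Esseen, the right side is $O_P(n^{2/q}+\sqrt n)$. This suffices if $q\le4$ or (A′) holds.

Otherwise $q/2>2$. The strong approximation theorem [7, 9] then provides, on a suitable probability space, i.i.d. centered normal variables $g_t$ with
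$$
\max_{r\le n}\Big|\sum_{t\le r}(\varepsilon_t^2-1-g_t)\Big|=o_P(n^{2/q}).
$$
Summing by parts again, we may replace $\varepsilon_t^2-1$ by $g_t$. The Gaussian tail bound and a union bound over the links give, uniformly in $A$,
$$
\Big|\sum_tA_{tt}g_t\Big|\le O_P(1)\sum_k2^{k/2}\|D_k\|_2\le O_P(1)\,m\,\omega(A).
$$

*The off-diagonal part.* Assume that all $A\in T$ have zero diagonal. Let $B=n^{1/q}$ and $\bar\varepsilon_t=\varepsilon_t\mathbf 1\{|\varepsilon_t|\le B\}$. Then $\bar\varepsilon=\varepsilon$ with probability tending to one. Since $|\mathrm E\bar\varepsilon_t|\le CB/n$ and $\|A\|_{\rm spec}\le1$, centering $\bar\varepsilon$ changes the form by $O_P(B)$, uniformly in $A$.

By decoupling and symmetrization [5], it now suffices to show that $\mathcal E[\xi^\top A\xi']\le Cm$ for a pair whose coordinates are distributed as $\bar\varepsilon_t$ times an independent random sign. There are three cases.

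- If (A′) holds or $q<4$, then $m\ge\sqrt{n\log n}$. The bound follows from (4) and Lemma 5.1(ii).
- If (B′) holds and $q>4$, the bound is Lemma 5.4.
- If (B′) holds and $q=4$, split both vectors at the level $\log n$. Lemma 5.4 applies to the two small parts. The large parts have variance at most $C/\log^2n$. By (4) and Lemma 5.1(ii), the other three terms contribute at most $C\sqrt n\le Cm$.

This proves Theorem 4.2. □

## Appendix: Auxiliary results

**Lemma A.1.** *Let $(\xi,\xi')$ be a pair with coordinates bounded by 1 and variances at most $v$ and $v'$. With probability at least $1-Cn^{-2}$,*
$$
|\xi\circ D\xi'|\le C\sqrt{vv'}\,\|D\|_2+C(\log n)^2\|D\|_V\qquad\text{for all }D\in\mathcal M.
$$

*Proof.* We use Theorem 1.4 of [8], together with Dudley's entropy bound, in the following form. Let $\mathcal K=-\mathcal K$ be a set of matrices with $\|G\|_2\le\rho$ and $\|G\|_{\rm spec}\le1$, and suppose that
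$$
\int_0^1\sqrt{\log N(\epsilon,\mathcal K,\|\cdot\|_{\rm spec})}\,d\epsilon\le\Lambda,
$$
where $N$ denotes the covering number. Then, for a Rademacher vector $r$ and all $x>0$,
$$
P\Big(\sup_{G\in\mathcal K}\big||Gr|^2-\|G\|_2^2\big|\ge C\Lambda(\rho+\Lambda)+x\Big)\le2\exp\Big(-c\min\Big\{\frac{x^2}{(\rho+\Lambda)^2},x\Big\}\Big). \tag{16}
$$

By homogeneity, assume $\|D\|_V=1$. Put $\tilde D_{st}=|\xi_s|D_{st}|\xi'_t|$. Then $|\xi\circ D\xi'|=|\tilde Dr|$ for a Rademacher vector $r$ independent of the moduli. Condition on the moduli. By (3), every $\tilde D$ lies in the absolutely convex hull $\mathcal K$ of at most $3n^3$ matrices of spectral norm at most 1.

Following Maurey, represent $G\in\mathcal K$ as the mean of a random matrix taking these values and their negatives. By symmetrization and the matrix Hoeffding inequality [13], the average of $k$ independent copies has expected spectral distance at most $C\sqrt{\log n/k}$ from $G$. Counting the possible averages gives
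$$
\log N(\epsilon,\mathcal K,\|\cdot\|_{\rm spec})\le C\epsilon^{-2}\log^2n .
$$
For $\epsilon<n^{-2}$ we use the volume bound $3n^2\log(3/\epsilon)$ instead. Hence $\Lambda=C\log^2n$ is valid for $\mathcal K$ and its subsets.

Apply (16) with $x=(\rho+\Lambda)^2$ to $\{G\in\mathcal K:\|G\|_2\le\rho\}$, for each power of two $\rho\in[1,2\sqrt n]$. Since $\|G\|_2\le\sqrt n$ on $\mathcal K$, it follows that, with probability at least $1-n^{-2}$,
$$
|\tilde Dr|\le C(\|\tilde D\|_2+\log^2n)\qquad\text{for all }D .
$$

It remains to bound $\|\tilde D\|_2$. By Bernstein's inequality, with probability at least $1-n^{-2}$, all segments satisfy
$$
\sum_{s\in I}\xi_s^2(\xi'_{s+j})^2\le2vv'|I|+C\log n .
$$
The matrix $D\circ D$ has nonnegative entries and $\|D\circ D\|_V\le1$. Summing the last inequality with the nonnegative weights from (3) gives $\|\tilde D\|_2^2\le2vv'\|D\|_2^2+C\log n$. □

The last lemma collects covariance estimates of the kind used in [3, 4].

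**Lemma A.2.** *Under Assumption 2.1, let $\Sigma$ be the covariance matrix of $X$. Then $\|f\|_V\le C$, $\|\Sigma-U(f)\|_2\le C$ and $|\mathrm EF_n(\phi)-F(\phi)|\le C\|\phi\|_V/n$.*

*Proof.* Put $\beta_k^*=\sum_j\beta_j\beta_{j+k}$. This sequence is summable, and $|k|\beta_k^*\le C$ because $|k|\le|j|+|j+k|$. For $s-t=k$,
$$
\Sigma_{st}=\sum_ja_{s,n}(j+k)a_{t,n}(j),\qquad\hat f(u,k)=\sum_ja(u,j+k)a(u,j).
$$
Both are bounded by $\beta_k^*$, and $V(\hat f(\cdot,k))\le2\beta_k^*$. This proves the first assertion.

Now replace $a_{s,n}$ and $a_{t,n}$ by $a(s/n,\cdot)$ and $a(t/n,\cdot)$, and then move both time arguments to $\lfloor(s+t)/2\rfloor/n$. Assumption 2.1 gives
$$
\sum_{s-t=k}|\Sigma_{st}-U(f)_{st}|\le2K\sum_j\beta_j+2|k|\beta_k^*\le C. \tag{17}
$$
Thus $\|\Sigma-U(f)\|_2^2\le C\sum_k\beta_k^*\le C$.

Finally, (17) shows that $2\pi n\mathrm EF_n(\phi)=\sum_{s,t}U(\phi)_{st}U(f)_{st}+O(\|\phi\|_V)$. The $k$th diagonal of this sum is a Riemann sum for $n\int_0^1\hat\phi(u,k)\hat f(u,k)\,du$ with at most $|k|$ terms missing. Its error is at most
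$$
|k|\beta_k^*\sup_u|\hat\phi(u,k)|+V\big(\hat\phi(\cdot,k)\hat f(\cdot,k)\big).
$$
These errors sum to at most $C\|\phi\|_V$, and the integrals sum to $2\pi nF(\phi)$ by Parseval's identity. □
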